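# Completely reachable automata: a short proof of the Ferens–Szykuła theorem and an almost linear algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferens and Szykuła proved that complete reachability of an $n$-state automaton over an alphabet $\Sigma$ is decidable in $O(|\Sigma|n^2)$ time and $O(|\Sigma|n)$ space. They also proved that, in a completely reachable automaton, every nonempty set missing $k$ states is reached by a word of length at most $2nk-nH_k$. We give short, self-contained proofs of both results at full strength. The length bound follows from one extremal choice. The algorithm repeats one rule for adding an edge to a digraph. With standard data structures, the same rule runs in almost linear time, $O(|\Sigma|n\,\alpha(n))$.

## 1. Introduction

Fix a complete deterministic automaton with state set $Q$ and alphabet $\Sigma$, and let $n=|Q|$. We write $qw$ for the state reached from $q$ by the word $w$, and $Sw$ and $Sw^{-1}$ for the image and preimage of $S\subseteq Q$. The words "smallest" and "largest" always refer to cardinality.

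A set $S$ is *reachable* if $S=Qw$ for some word $w$. The automaton is *completely reachable* if every nonempty set is reachable, that is, if its largest unreachable set is $\varnothing$.

Let $\ell\le n$ be the largest size of an orbit of the group generated by the letters that permute $Q$; if there are no such letters, $\ell=1$. Put $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

### Known results

Bondar and Volkov [3] introduced completely reachable automata and asked for the complexity of recognizing them. Ferens and Szykuła [5] gave an $O(|\Sigma|n^3)$ algorithm and the first quadratic length bound. They then strengthened these to the following two statements, which together form the main result of [6].

**Theorem A.** *Let $S\subseteq Q$ and $k=n-|S|$. If $S$ and all sets larger than $S$ are reachable, then $S=Qw$ for a word $w$ of length at most*
$$k(n+\ell)-nH_k\ \le\ 2nk-nH_k .$$

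**Theorem B.** *All largest unreachable sets can be found in $O(|\Sigma|n^2)$ time and $O(|\Sigma|n)$ space. In particular, complete reachability is decidable within these bounds.*

The sets in Theorem B are output by listing their complements.

To my knowledge these are the best general bounds to date (see [11] for a recent account), and the proofs in [6] are the only ones available. For two-letter automata, Casas and Volkov [4] gave a quasilinear algorithm. Zhu [12] showed that for $k=2$ the bound $5n/2$ is tight up to an additive constant.

### What is new

1. **A short proof of Theorem A** (Section 3). The proof in [6] runs a breadth-first search that restarts from unions of visited sets. It then reconstructs a word from the recorded history and analyses that history. We replace all of this by a single choice: for each $t$, take a smallest set that needs exactly $t$ letters to be shrunk.

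2. **A short proof of Theorem B** (Section 4). The proof in [6] develops witnesses and reductions for witness containment. It combines several subroutines with a special representation of sets for computing preimages. Our algorithm is one rule, applied in any order. It computes no preimages of sets and compares sizes only at the end.

3. **A faster algorithm** (Section 5). The simpler rule gives the following improvement, where $\alpha$ is the inverse Ackermann function. It is not needed for Theorems A and B.

**Theorem C.** *The time in Theorem B can be reduced to $O(|\Sigma|n\,\alpha(n))$, and also to $O(|\Sigma|n+n\log n)$, still with $O(|\Sigma|n)$ space.*

Several ideas come from Ferens and Szykuła [5, 6]: intersecting complements (Lemma 1(a)), bounding a length by the size of a laminar family, and reading the answer from the smallest sinks of a sparse digraph. Translating edges by letters goes back to Rystsov [7], who did it for permutation letters. The sets $E(w)$ and $D(w)$ below are the excluded and duplicate sets used in [2].

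We use no result from these papers. The only outside tools are the linear-time computation of strong components [8] and, for Theorem C alone, union–find [9].

## 2. Shrinking words

For a word $w$, let $E(w)=Q\setminus Qw$ be the set of states with no $w$-preimage. Let $D(w)$ be the set of states with at least two. These sets are disjoint. Both are empty if $w$ permutes $Q$, and both are nonempty otherwise.

Say that $w$ **shrinks** $X\subseteq Q$ if
$$E(w)\subseteq X\quad\text{and}\quad D(w)\not\subseteq X .$$
In other words, every state of $S=Q\setminus X$ has a $w$-preimage, and some state of $S$ has at least two. Then $S$ is the image under $w$ of the strictly larger set $Sw^{-1}$. In the terminology of [6], $w$ properly extends $S$.

Let $d(X)\in\{1,2,\dots,\infty\}$ be the least length of a word that shrinks $X$, where $\min\varnothing=\infty$.

If a letter $a$ satisfies $E(a)\cup D(a)\subseteq X$, we call $Xa^{-1}$ a **shift** of $X$.

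**Lemma 1.**

(a) *$d(X\cap Y)\ge\min\{d(X),d(Y)\}$.*

(b) *Every shift of $X$ has size $|X|$. If $d(X)>1$, then*
$$d(X)=1+\min\{d(Y): Y\text{ is a shift of }X\}.$$

(c) *If $X\neq\varnothing$ and $Q\setminus X$ is reachable, then $d(X)<\infty$.*

(d) *The complements of the largest unreachable sets are exactly the smallest nonempty sets $X$ with $d(X)=\infty$.*

*Proof.* (a) If $w$ shrinks $X\cap Y$, then both $X$ and $Y$ contain $E(w)$, and one of them misses a state of $D(w)$. So $w$ shrinks that one.

(b) Let $Y=Xa^{-1}$ be a shift. Every state outside $X$ has exactly one $a$-preimage, so $a$ maps $Q\setminus Y$ bijectively onto $Q\setminus X$. Hence $|Y|=|X|$. Moreover, for $p\notin Y$ and any word $u$, the $ua$-preimages of $pa$ are exactly the $u$-preimages of $p$. Therefore $ua$ shrinks $X$ if and only if $u$ shrinks $Y$.

It remains to see that, when $d(X)>1$, the last letter of any word $ua$ shrinking $X$ defines a shift. We have $E(a)\subseteq E(ua)\subseteq X$. Since $a$ itself does not shrink $X$, also $D(a)\subseteq X$.

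(c) If $Q\setminus X=Qw$, then $E(w)=X\ne\varnothing$. So $D(w)$ is nonempty and disjoint from $X$, and $w$ shrinks $X$.

(d) By (c), every nonempty $X$ with $d(X)=\infty$ has an unreachable complement. Conversely, let $Q\setminus X$ be a largest unreachable set. Then $X\ne\varnothing$. Also $d(X)=\infty$, since otherwise $Q\setminus X$ would be an image of a larger, hence reachable, set. ∎

## 3. The length bound

**Proposition 2.** *Let $|X|=k\ge1$. Suppose that $d$ is finite on $X$ and on all nonempty sets of size less than $k$. Then*
$$d(X)\le \ell+n-\lceil n/k\rceil .$$

*Proof.* Lemma 1(b) gives the following descent property.

> $(\ast)$ If $1\le s\le d(Y)<\infty$, then repeated shifts lead from $Y$ to a set $Y'$ with $|Y'|=|Y|$ and $d(Y')=s$.

For $t=1,\dots,d(X)$, **choose a smallest nonempty set $X_t$ with $d(X_t)=t$.** By $(\ast)$ these sets exist and have size at most $k$. They are clearly distinct.

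*If $s<t$, then $X_s$ is disjoint from $X_t$ or contained in it.* Otherwise $Y=X_s\cap X_t$ is nonempty and smaller than $X_s$. Then $d(Y)$ is finite by hypothesis, and $d(Y)\ge s$ by Lemma 1(a). So $(\ast)$ contradicts the choice of $X_s$.

It remains to count the sets $X_t$.

*At most $n-\lceil n/k\rceil$ of them are not singletons.* Start with the partition of $Q$ into singletons, and go through the non-singleton sets $X_t$ in order of increasing $t$. Each is a union of at least two current classes, because every current class is a singleton or an earlier $X_s$. Merge these classes into one. The number of classes starts at $n$ and drops at every step. It stays at least $\lceil n/k\rceil$, since no class has more than $k$ elements.

*At most $\ell$ of them are singletons.* Only a permutation letter can shift a singleton, since $|E(a)\cup D(a)|\ge2$ for every other letter. So if $X_t$ is a singleton, $(\ast)$ yields $t$ distinct singletons within one orbit, and $t\le\ell$. ∎

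**Proof of Theorem A.** The claimed bound is
$$B(k)=\sum_{j=1}^k\Bigl(\ell+n-\frac nj\Bigr),$$
which increases with $k$. We use induction on $k$. For $k=0$, take the empty word.

Let $k\ge1$. By Lemma 1(c), Proposition 2 applies to $Q\setminus S$. Hence $S=S'v$ for a larger set $S'$ and a word $v$ with $|v|\le \ell+n-n/k$. The set $S'$ also satisfies the hypothesis of the theorem, so $S'=Qu$ with $|u|\le B(k-1)$. Then $S=Quv$ and $|uv|\le B(k)$. ∎

## 4. The algorithm

We build a digraph $G$ on the vertex set $Q$. An edge $p\to q$ *leaves* $X$ if $p\in X$ and $q\notin X$. A *sink* is a strong component that no edge leaves. A nonempty set that no edge leaves contains every strong component it meets, and it contains a sink.

For $K\subseteq Q$ and a letter $a$, put
$$N(K,a)=D(a)\ \cup\ \{\,qa:\ p\to q\text{ is an edge of }G\text{ and }pa\in K\,\}.$$

> **Algorithm.** Start with no edges, and apply the following rule, in any order, for as long as possible.
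>
> **Rule.** If $K$ is a sink, $a$ is a letter with $E(a)\subseteq K$, and $r\in N(K,a)\setminus K$, add one edge from an arbitrary state of $K$ to $r$.
>
> Output the smallest sinks.

We show that the output consists of the complements of the largest unreachable sets. In particular, the automaton is completely reachable if and only if the final graph is strongly connected.

**Proof of Theorem B.**

*Step 1: at most $2n-2$ edges are added.* Consider one application of the rule. If $r$ does not reach $K$, the strong components stay the same and $K$ stops being a sink. If $r$ reaches $K$, then $K$ merges with at least one other component, and the number of sinks does not grow. In both cases the number of components plus the number of sinks drops. This sum starts at $2n$ and is always at least $2$.

*Step 2: if one of the first $t$ edges leaves $X$, then $d(X)\le t$.* We use induction on $t$, and may assume that the $t$-th edge is the first to leave $X$. Let it arise from $K,a,r$, so that $r\notin X$. The set $X$ meets $K$ and no earlier edge leaves $X$. Hence $E(a)\subseteq K\subseteq X$.

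If $D(a)\not\subseteq X$, then $d(X)=1$. Otherwise $Xa^{-1}$ is a shift of $X$ and $r\notin D(a)$. So $r=qa$ for an earlier edge $p\to q$ with $pa\in K$. That edge leaves $Xa^{-1}$. By Lemma 1(b) and induction, $d(X)\le 1+d(Xa^{-1})\le t$.

*Step 3: every smallest sink $K$ of the final graph has $d(K)=\infty$.* Otherwise take a counterexample with $d(K)$ least. Since the rule no longer applies, $N(K,a)\subseteq K$ whenever $E(a)\subseteq K$. Thus no letter shrinks $K$, and no edge leaves any shift $Ka^{-1}$. Each shift of $K$ therefore contains a sink. Having size $|K|$, it is itself a smallest sink. By Lemma 1(b), some shift $Y$ has $d(Y)=d(K)-1$, a contradiction.

*Correctness.* By Step 2, no edge leaves a nonempty set $X$ with $d(X)=\infty$, so every such set contains a sink. By Step 3, the smallest such sets are then exactly the smallest sinks. Now apply Lemma 1(d).

*Cost.* The graph has $O(n)$ edges, so its strong components and sinks can be recomputed in $O(n)$ time after each addition [8]. To test the rule for a letter $a$, compute $E(a)$ and $D(a)$ and mark the sinks containing $E(a)$. These are all the sinks if $a$ is a permutation, and at most one otherwise. Then scan $D(a)$ and the edges once. This takes $O(n)$ time per letter.

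By Step 1 there are at most $2n-1$ rounds. The total time is $O(|\Sigma|n^2)$, and only $O(n)$ space is used besides the transition table. ∎

**Remarks.** Suppose the automaton is completely reachable and $n\ge2$. The first two consequences below are also drawn in [6].

1. Take a letter $a$ and a state $q\in D(a)$. Reach $\{q\}a^{-1}$ by Theorem A and then apply $a$. This gives a reset word of length at most $1+(n-2)(n+\ell)-nH_{n-2}$.

2. A run of the algorithm uses at most $2n-2$ letters. It remains a valid run if the other letters are deleted. So some $2n-2$ or fewer letters already make the automaton completely reachable.

3. Section 3 proves existence only, but Step 2 is constructive. Some edge of the final graph leaves any given nonempty $X\ne Q$. Unwinding the induction produces a word of length at most $2n-2$ that shrinks $X$.

## 5. Almost linear time

Each pair of an edge $p\to q$ and a letter $a$ supplies just one candidate $qa$ for the rule, and there are only $O(|\Sigma|n)$ such pairs. So it suffices to store the candidates instead of rescanning them. We contract cycles as in Tarjan's branching algorithm [10]. The use of counters is similar to that in Allamigeon's algorithm for directed hypergraphs [1].

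We use two standard bounds for a sequence of $m\ge n$ union and find operations on $n$ elements. It can be executed in $O(m\,\alpha(n))$ time [9]. It can also be executed in $O(m+n\log n)$ time, by storing class labels explicitly and relabelling the smaller class at each union.

**Proof of Theorem C.** We implement the algorithm of Section 4 with $O(|\Sigma|n)$ elementary and union–find operations.

*Components.* Keep the strong components and the weak components of $G$ in two union–find structures. We maintain the invariant that at most one edge leaves each strong component, and we record that edge. The strong components then form a forest directed towards its roots. So each weak component has exactly one sink, which all its vertices reach.

When an edge from a sink $K$ to $r$ is added, there are two cases.

- If $r$ lies in another weak component, unite the two weak components and record the edge at $K$.
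- Otherwise, follow the recorded edges from the component of $r$ to $K$. Merge the strong components on this path, two at a time. The result is a sink.

Both cases preserve the invariant. There are at most $n-1$ merges of strong components, so this part takes $O(n)$ operations in total. Each merged component receives a fresh name, and the old names are marked obsolete.

*Candidates.* For each strong component $C$ and letter $a$, keep the counter $|E(a)\cap C|$ and a linked list $L(C,a)$. The counter lets us test $E(a)\subseteq C$ in constant time.

For each non-permutation letter $a$, fix a state $e_a\in E(a)$ and initialize $L(\{e_a\},a)$ with $D(a)$. All other lists start empty. Update the data as follows.

- When an edge $p\to q$ is added, then for each letter $a$, append $qa$ to $L(C,a)$, where $C$ is the component of $pa$.
- When two components merge, then for each letter, add their counters and concatenate their lists.

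Each update takes $O(|\Sigma|)$ operations. We will delete an entry from $L(C,a)$ only if it lies in $C$. Since components only grow, the following equality of sets always holds:
$$L(C,a)\setminus C=N(C,a)\setminus C\qquad\text{whenever }E(a)\subseteq C. \tag{1}$$

*Main loop.* Call $(C,a)$ *active* if $C$ is a current sink, $E(a)\subseteq C$, and $L(C,a)$ is nonempty. Keep a stack of pairs, initially containing all pairs $(\{q\},a)$. Push $(C,a)$ whenever $C$ is created by a merge or an entry is appended to $L(C,a)$. These are the only events that can make a pair active.

While the stack is nonempty, inspect its top pair $(C,a)$.

- If the pair is not active, pop it.
- If it is active, let $r$ be the first entry of $L(C,a)$. If $r\in C$, delete that entry. If $r\notin C$, apply the rule to $C,a,r$, which is legal by (1).

Every active pair is always on the stack. So when the stack is empty, (1) shows that the rule no longer applies, and we output the smallest sinks.

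*Cost.* There are at most $2n-2$ added edges and $n-1$ merges. Hence there are $O(|\Sigma|n)$ list entries and pushes in total. Each iteration pops a pair, deletes an entry, or adds an edge. The whole run therefore uses $O(|\Sigma|n)$ operations and $O(|\Sigma|n)$ space. The two union–find bounds give the two stated running times. ∎
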